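\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\ra}{\mathbf{a}}
\newcommand{\rb}{\mathbf{b}}
\newcommand{\rp}{\mathbf{p}}
\newcommand{\rqq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\rC}{\mathbf{C}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}

\title{Stability of randomizations by iterated limits}
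\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Yaacov and Keisler proved that randomization takes stable formulas to
stable formulas, and stable theories to stable theories.  We give a short
proof directly from the order property.  An induction on $k$ shows that if
the two iterated limits of the probabilities of an array of events differ,
then the array contains a ladder of length $k$ with positive probability.
We also give brief proofs of the accompanying results on stationarity,
omega-categoricity, and omega-stability.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof that randomization preserves stability.
To randomize a first order theory $T$ is to replace the elements of its
models by random elements, and the truth value of a formula $\varphi$ by its
probability $\bP[\varphi]$.  The construction is due to Keisler \cite{Kei}.
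Ben Yaacov and Keisler \cite{BK} recast it as a theory $T^R$ in continuous
logic.  Their main theorem \cite[Theorem~5.14]{BK} says that $\bP[\varphi]$
is stable whenever $\varphi$ is, and that $T^R$ is stable whenever $T$ is.
They prove it by constructing definitions for $\bP[\varphi]$-types out of
local ranks, multiplicities, conditional expectations, and fiber products of
measures.

Here we work only with the events $\ev{\varphi(\ra_i,\rb_j)}$.  If
$\bP[\varphi]$ has the order property, then the two iterated limits of the
probabilities of these events differ.  We show that some difference survives
when the array is cut down so as to lie inside one of its own rows, and also
when it is cut down so as to avoid one of its own columns.  Each such pair of
cuts adds a rung to a ladder for $\varphi$.  The argument uses finite
additivity and the weak compactness of the unit ball of a Hilbert space.  It
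needs no ranks, definability or counting of types, indiscernibles, Ramsey
theory, or concentration estimates.

Section 2 recalls the theory $T^R$.  Subsection 3.1 contains the argument
about arrays of events, and Subsection 3.2 deduces the main theorem, for
arbitrary $T$.  The rest of the paper is supplementary.  Subsection 3.3
recovers the stationarity theorem of \cite{BK}, and Section 4 recovers the
preservation of $\omega$-categoricity and $\omega$-stability.  We do not
revisit the explicit description of independence in \cite{BK}, or the study
of separable models there.

Several other proofs of the main theorem are known, some of which give more
general or quantitative results.  Ben Yaacov \cite[Theorem~4.9]{B13} treats
metric structures by way of definability of types, and Ibarluc\'ia \cite{Iba}
treats the $\omega$-categorical case by Banach space representations.  Khanaki
and Pourmahdian \cite{KP} use Ramsey's theorem and sequential Rademacher mean
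width; see also Anderson and Benedikt \cite{AB}.  The closest in spirit are
two works based on double limits.  Ben Yaacov and Ibarluc\'ia \cite{BI} develop
stability in affine logic from the double limit property and
mean-definability, and prove that direct integrals preserve it.  D'Elb\'ee and
Gannon \cite{DG} treat the special case of products of Keisler measures, using
the theorems of Grothendieck and Krein--\v{S}mulian.

The use of double limits goes back to Grothendieck \cite{Gro} and to Krivine
and Maurey \cite{KM}; see \cite{B14}.  Choosing rows and columns alternately
is the classical way to build a ladder, and Lemma \ref{l-rect} is the well
known stability of the measure of an intersection (see \cite{KM,Hru}).  What
we have not seen elsewhere is Lemma \ref{l-cut}, which lets this construction
go through for events.

\section{Randomizations}

For continuous logic we refer to \cite{BU} and \cite{BBHU}.

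\textit{We fix a consistent first order theory $T$, with signature $L$, that
has no one-element model.  $T$ need not be complete, and until Section 4, $L$
need not be countable.}

A model $(\CK,\CB)$ of the \textbf{randomization theory} $T^R$ has a sort
$\CK$ of random elements and a sort $\CB$ of events.  Each formula
$\varphi(x)$ of $L$ gives a map $\ra\mapsto\ev{\varphi(\ra)}$ from tuples in
$\CK$ to $\CB$.  The axioms \cite[Section~2]{BK} say the following.
\begin{itemize}
\item $\CB$ is a Boolean algebra with an atomless finitely additive
probability measure $\mu$.
\item $\ev{\cdot}$ respects the Boolean connectives, and takes the value
$\top$ on valid formulas and on sentences of $T$.
\item The distance between two events is the measure of their symmetric
difference, and $d(\ra,\rb)=\mu\ev{\ra\neq\rb}$.
\item $\ev{\exists x\,\varphi(x,\rb)}$ can be approximated by events
$\ev{\varphi(\ra,\rb)}$, and every event can be approximated by events
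$\ev{\ra=\rb}$.
\end{itemize}
We write $\bP[\varphi(x)]$ for the formula $\mu\ev{\varphi(x)}$.  By the
second item and compactness, $\ev{\varphi(\ra)}=\bot$ whenever $\varphi$ is
inconsistent with $T$.

In an $\omega$-saturated model every event is exactly of the form
$\ev{\ra=\rb}$.  So an event variable can always be replaced by a term
$\ev{u=v}$, and, as in \cite{BK}, we need only consider variables and
parameters that range over random elements.  The passage from the formulas
$\bP[\varphi]$ to arbitrary formulas rests on Keisler's quantifier
elimination, which holds for every $T$.

\begin{fct}[{\cite[Theorems~3.6 and~5.1]{Kei}, as translated in
\cite[Theorem~2.9]{BK}}] \label{f-qe}
Modulo $T^R$, every formula is a uniform limit of continuous combinations of
formulas $\bP[\varphi]$ in the same variables.
\end{fct}

The next lemma is \cite[Corollary~2.10]{BK}.  It plays no part in showing that
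stability is preserved.  We use it for the converse and for the supplementary
results.

\begin{lem} \label{l-types}
For any tuple $W$ of variables, the rule $\rp(\varphi)=\bP[\varphi]^{\rp}$
identifies the types $\rp\in S_W(T^R)$ with the regular Borel probability
measures on $S_W(T)$.
\end{lem}

\begin{proof}
A type gives a finitely additive probability measure on the clopen sets, hence
a regular Borel one, and is determined by it by Fact \ref{f-qe}.  Conversely,
let $\nu$ be such a measure.  By compactness it is enough to match $\nu$ on a
finite partition of $S_W(T)$ into consistent formulas $\varphi_l$.  Choose
$c_l$ satisfying $\varphi_l$ in some $\CM_l\models T$, and cut $[0,1)$ into
intervals $I_l$ of length $\nu(\varphi_l)$.  The step functions that take
values in $\CM_l$ on $I_l$, together with the finite unions of intervals,
satisfy the axioms above.  The tuple equal to $c_l$ on $I_l$ is as required.
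\end{proof}

\section{Stability and Stationarity}

\subsection{Arrays of events}

In this subsection $\CB$ is any Boolean algebra with a finitely additive
probability measure $\mu$.  By Stone's theorem we may regard its elements as
sets.  \textit{All limits are taken along one fixed non-principal ultrafilter
on $\bN$.}  For an array $(\sA_{ij})_{i,j\in\bN}$ of events, put
\[
  \delta(\sA_{ij})=\lim_i\lim_j\mu(\sA_{ij})-\lim_j\lim_i\mu(\sA_{ij}).
\]
Then $\delta$ is additive on entrywise disjoint unions of arrays, and changes
sign when the array is transposed.

\begin{lem} \label{l-rect}
For all events $\sX_i$, $\sY_j$ and $\sA_{ij}$,
\[
  \delta\big((\sX_i\cap\sY_j)\setminus\sA_{ij}\big)
  =-\delta(\sX_i\cap\sY_j\cap\sA_{ij}).
\]
\end{lem}

\begin{proof}
By additivity we must show that $\delta(\sX_i\cap\sY_j)=0$.  Complete the
simple functions to a Hilbert space, with
$\langle 1_\sX,1_\sY\rangle=\mu(\sX\cap\sY)$.  Its unit ball is weakly compact,
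so $1_{\sX_i}$ and $1_{\sY_j}$ have weak limits $u$ and $v$.  Both iterated
limits of $\mu(\sX_i\cap\sY_j)$ equal $\langle u,v\rangle$.
\end{proof}

\begin{lem} \label{l-cut}
(i) If $\delta(\sA_{ij})>0$, there are an index $s$ and events
$\sY_j\subseteq\sA_{sj}$ such that $\delta(\sY_j\cap\sA_{ij})>0$.

(ii) If $\delta(\sA_{ij})<0$, there are an index $t$ and events
$\sX_i\subseteq\sA_{it}$ such that $\delta(\sX_i\cap\sA_{ij})<0$.
\end{lem}

\begin{proof}
Part (ii) is part (i) for the transposed array.  For (i), split each column
according to the first of its events that occurs:
\[
  \sY^s_j=\sA_{sj}\setminus\bigcup_{r<s}\sA_{rj},
  \qquad c_s=\lim_j\mu(\sY^s_j).
\]
For fixed $j$ the $\sY^s_j$ are disjoint, so $\sum_s c_s\leq 1$.  Choose $n$
with $\sum_{s\geq n}c_s<\delta(\sA_{ij})$, and let
$\sR_{ij}=\sA_{ij}\setminus\bigcup_{s<n}\sY^s_j$.  Then
\[
  \delta(\sA_{ij})=\sum_{s<n}\delta(\sY^s_j\cap\sA_{ij})+\delta(\sR_{ij}).
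\]
Since $\sR_{ij}\subseteq\bigcup_{n\leq s\leq i}\sY^s_j$, we have
$\lim_j\mu(\sR_{ij})\leq\sum_{s\geq n}c_s$ for every $i$.  Hence
$\delta(\sR_{ij})<\delta(\sA_{ij})$, and $\delta(\sY^s_j\cap\sA_{ij})>0$ for
some $s<n$.
\end{proof}

A \textbf{ladder} of length $k$ for $(\sA_{ij})$ on an event $\sE$ is a
sequence of pairs $(i_1,j_1),\ldots,(i_k,j_k)$ such that $\sE$ is contained in
$\sA_{i_pj_q}$ when $p\leq q$, and is disjoint from it when $p>q$.

\begin{prp} \label{p-ladder}
If $\delta(\sA_{ij})\neq 0$, then for each $k\geq 1$ the array has a ladder of
length $k$ on some event of positive measure.
\end{prp}

\begin{proof}
We use induction on $k$, for all arrays at once.  The case $k=1$ says that some
$\sA_{ij}$ has positive measure, which is clear.  Assume the result for $k$.
A ladder for the transposed array, read backwards with each pair reversed, is
a ladder for the array itself.  So we may suppose that $\delta(\sA_{ij})>0$.

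Lemma \ref{l-cut}(i) gives $s$ and events
\[
  \sY_j\subseteq\sA_{sj}
  \qquad\text{with}\qquad \delta(\sY_j\cap\sA_{ij})>0.
\]
By Lemma \ref{l-rect}, $\delta(\sY_j\setminus\sA_{ij})<0$.  Lemma
\ref{l-cut}(ii), applied to this array, gives $t$ and events
\[
  \sX_i\subseteq\sY_t\setminus\sA_{it}
  \qquad\text{with}\qquad
  \delta\big((\sX_i\cap\sY_j)\setminus\sA_{ij}\big)<0.
\]
By Lemma \ref{l-rect} again, $\delta(\sX_i\cap\sY_j\cap\sA_{ij})>0$.  So the
array $(\sX_i\cap\sY_j\cap\sA_{ij})$ has a ladder $(i_1,j_1),\ldots,(i_k,j_k)$
on an event $\sE$ of positive measure.

Taking $p=q$ shows that $\sE$ is contained in every $\sX_{i_p}$ and every
$\sY_{j_q}$.  Thus the same pairs form a ladder for $(\sA_{ij})$ on $\sE$, and
moreover
\[
  \sE\subseteq\sY_{j_q}\subseteq\sA_{sj_q},\qquad
  \sE\subseteq\sX_{i_p}\subseteq\sY_t\setminus\sA_{i_pt}
     \subseteq\sA_{st}\setminus\sA_{i_pt}
\]
for all $p$ and $q$.  Therefore $(s,t),(i_1,j_1),\ldots,(i_k,j_k)$ is a ladder
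of length $k+1$ for $(\sA_{ij})$ on $\sE$.
\end{proof}

\subsection{The main theorem}

A first order formula $\varphi(x,y)$ is \textbf{stable} in $T$ if for some $k$
the formula
\[
  \lambda_k=\bigwedge_{1\leq p\leq q\leq k}\varphi(x_p,y_q)\ \wedge
            \bigwedge_{1\leq q<p\leq k}\neg\varphi(x_p,y_q)
\]
is inconsistent with $T$.  Following \cite[Section~7]{BU}, a continuous formula
$\Phi(x,y)$ is \textbf{stable} in $T^R$ if there are no $\varepsilon>0$ and
sequences $\ra_i,\rb_i$ in a model of $T^R$ such that
\begin{equation} \label{e-order}
  |\Phi(\ra_i,\rb_j)-\Phi(\ra_j,\rb_i)|\geq\varepsilon
  \qquad\text{for all } i<j.
\end{equation}
In both logics, a theory is \textbf{stable} if all its formulas are.

\begin{thm} \label{t-main}
(i) A formula $\varphi(x,y)$ is stable in $T$ if and only if
$\bP[\varphi(x,y)]$ is stable in $T^R$.

(ii) $T$ is stable if and only if $T^R$ is stable.
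\end{thm}

\begin{proof}
Taking $\lim_i\lim_j$ in \eqref{e-order} shows that $\Phi$ is stable provided
\begin{equation} \label{e-limits}
  \lim_i\lim_j\Phi(\ra_i,\rb_j)=\lim_j\lim_i\Phi(\ra_i,\rb_j)
\end{equation}
for all sequences $\ra_i,\rb_j$ in models of $T^R$.

Let $\varphi$ be stable, with $\lambda_k$ inconsistent, and put
$\sA_{ij}=\ev{\varphi(\ra_i,\rb_j)}$.  An event on which this array has a
ladder of length $k$ is contained in
$\ev{\lambda_k(\ra_{i_1},\rb_{j_1},\ldots,\ra_{i_k},\rb_{j_k})}=\bot$.  By
Proposition \ref{p-ladder}, $\delta(\sA_{ij})=0$.  This is \eqref{e-limits} for
$\Phi=\bP[\varphi]$, so $\bP[\varphi]$ is stable.

If $T$ is stable, then \eqref{e-limits} holds for every $\bP[\varphi]$.  It
passes to continuous combinations and to uniform limits, so by Fact \ref{f-qe}
it holds for every formula.  Hence $T^R$ is stable.

For the converses, let $\varphi$ be unstable.  Some model of $T$ has sequences
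$a_i,b_j$ such that $\varphi(a_i,b_j)$ holds exactly when $i\leq j$.  By Lemma
\ref{l-types}, the point mass at their type is a type of $T^R$.  Its
realizations satisfy \eqref{e-order} with $\Phi=\bP[\varphi]$ and
$\varepsilon=1$.
\end{proof}

\subsection{Stationarity}

In \cite[Section~5.3]{BK} the main theorem is accompanied by a stationarity
theorem.  Once stability is known, this follows from convexity and general
stability theory.  That stationarity over arbitrary sets is an affine
phenomenon was shown in \cite{BI}.

Let $\bU$ be a monster model of a completion of $T^R$.  We identify a
$\Phi$-type over $\bU$ with the function that sends $\rb$ to the value it
assigns to $\Phi(x,\rb)$.

\begin{fct}[{\cite[Sections~6--8]{BU}}] \label{f-local}
Let $\Phi(x,y)$ be stable, $\rC\subseteq\bU$ small, and $\rp\in S_x(\rC)$.  The
non-forking extensions to $\bU$ of the $\Phi$-type of $\rp$ are the
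$\Phi$-types that are consistent with $\rp$ and definable over
$\acl^{eq}(\rC)$.  They form a single non-empty orbit of $\Aut(\bU/\rC)$, which
is compact in the uniform norm.
\end{fct}

\begin{thm}
Let $\rC$ be a small set of random elements.  For each stable $\varphi$, all
$\bP[\varphi]$-types over $\rC$ are stationary.  When $T$ is stable, so are all
complete types over $\rC$.
\end{thm}

\begin{proof}
Let $\rp\in S_x(\rC)$.  By Theorem \ref{t-main}, Fact \ref{f-local} applies to
$\Phi=\bP[\varphi]$.  We must show that the orbit $P$ it describes is a single
point.

Given $\rqq_0,\rqq_1\in P$, extend $\rp\cup\rqq_0$ and $\rp\cup\rqq_1$ to
complete types over $\bU$.  By Lemma \ref{l-types}, their average as measures
is again a type over $\bU$ extending $\rp$.  Its $\Phi$-type is
$(\rqq_0+\rqq_1)/2$, which is definable over $\acl^{eq}(\rC)$.  So $P$ is
convex.  Being compact, it has an extreme point by the Krein--Milman theorem.
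Since $\Aut(\bU/\rC)$ acts linearly on functions and transitively on $P$, every
point of $P$ is extreme.  Hence $P$ is a single point.

When $T$ is stable, two non-forking extensions of $\rp$ therefore agree on
every $\bP[\varphi]$, and are equal by Fact \ref{f-qe}.
\end{proof}

\section{$\omega$-Categorical and $\omega$-Stable Theories}

\textit{In this section $L$ is countable, and the theory of a finite structure
counts as $\omega$-categorical.}
\medskip

Both properties concern the metric on types, where $d(\rp,\rqq)$ is the least
distance between realizations of $\rp$ and $\rqq$.  A continuous theory is
\textbf{$\omega$-stable} if its type spaces over countable sets are
$d$-separable.  A complete one is $\omega$-categorical if and only if its type
spaces over $\emptyset$, in finitely many variables, are $d$-compact
\cite[Section~12]{BBHU}.

Let $\rC$ be a set of random elements, and $W$ a corresponding tuple of
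variables.  By Lemma \ref{l-types}, the types in $S_x(\rC)$ are the probability
measures on $S_{x,W}(T)$ whose marginal on $W$ is the type of $\rC$.  Let
$\|\rp-\rqq\|=\sup_\varphi|\rp(\varphi)-\rqq(\varphi)|$ be their total
variation distance.

\begin{lem} \label{l-tv}
If $\rp,\rqq\in S_x(\rC)$ and $x$ has length $n$, then
$\|\rp-\rqq\|/n\leq d(\rp,\rqq)\leq\|\rp-\rqq\|$.
\end{lem}

\begin{proof}
If $\ra,\rb$ realize $\rp,\rqq$, then
$\|\rp-\rqq\|\leq\mu\ev{\ra\neq\rb}\leq n\max_l d(\ra_l,\rb_l)$.  This gives
the first inequality.

For the second we use the usual maximal coupling.  Suppose that
$\varepsilon=\|\rp-\rqq\|>0$.  The minimum $\nu$ of the measures $\rp$ and
$\rqq$ has mass $1-\varepsilon$.  The probability measures
$\rp'=(\rp-\nu)/\varepsilon$ and $\rqq'=(\rqq-\nu)/\varepsilon$ have the same
marginal on $W$.  They are thus types over a common set of parameters, so some
type $\rr(x,x',W)$ extends both $\rp'(x,W)$ and $\rqq'(x',W)$.  Let $\nu'$ be
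the image of $\nu$ under the map that sets $x'=x$.  Then $\nu'+\varepsilon\rr$
extends $\rp(x,W)$ and $\rqq(x',W)$, and gives $x\neq x'$ probability at most
$\varepsilon$.
\end{proof}

The next theorem is proved in \cite[Sections~3 and~4]{BK}, where part (ii)
assumes that $T$ has countably many completions.

\begin{thm}
(i) If $T$ is complete, then $T^R$ is $\omega$-categorical exactly when $T$ is.

(ii) $T^R$ is $\omega$-stable exactly when $T$ is.
\end{thm}

\begin{proof}
By Lemma \ref{l-tv} we may use the total variation distance in place of $d$.

(i) $T^R$ is complete by Fact \ref{f-qe}.  If $S_n(T)$ is finite, the
probability measures on it form a compact simplex.  If it is infinite, there
are infinitely many point masses, at mutual distance $1$.  Now apply the
Ryll-Nardzewski theorem to $T$.

(ii) If $T$ has uncountably many types over a countable set, then their point
masses form an uncountable family of types of $T^R$ over a countable set, at
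mutual distance $1$.

Now let $T$ be $\omega$-stable, and let $\rC$ be countable with type $\eta$.
The restriction $\pi\colon S_{x,W}(T)\to S_W(T)$ is a continuous map of compact
metrizable spaces, and has countable fibers.  By the Lusin--Novikov theorem
\cite[Section~18.C]{Kec}, such a map takes Borel sets to Borel sets, and its
domain has a countable partition into Borel sets $D_m$ on which it is
injective.  So
\[
  \sigma(D)=\sum_m 2^{-m}\,\eta\big(\pi(D\cap D_m)\big)
\]
is a finite Borel measure.  Every $\rp\in S_x(\rC)$ satisfies
$\rp(D\cap D_m)\leq\eta(\pi(D\cap D_m))$, and so has a density with respect to
$\sigma$.  The total variation distance is half the $L^1$ distance between
densities.  Since $L^1(\sigma)$ is separable, so is $S_x(\rC)$.
\end{proof}

\begin{thebibliography}{BBHU}

\bibitem[AB]{AB} A.~Anderson and M.~Benedikt,
\emph{From learnable objects to learnable random objects}, arXiv:2504.00847.

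\bibitem[B13]{B13} I.~Ben Yaacov, \emph{On theories of random variables},
Israel J. Math. \textbf{194} (2013), 957--1012.

\bibitem[B14]{B14} I.~Ben Yaacov, \emph{Model theoretic stability and
definability of types, after A.~Grothendieck}, Bull. Symb. Log. \textbf{20}
(2014), 491--496.

\bibitem[BBHU]{BBHU} I.~Ben Yaacov, A.~Berenstein, C.~W. Henson, and
A.~Usvyatsov, \emph{Model theory for metric structures}, in Model Theory with
Applications to Algebra and Analysis, vol.~2, Cambridge University Press, 2008,
315--427.

\bibitem[BI]{BI} I.~Ben Yaacov and T.~Ibarluc\'ia,
\emph{Stability in affine logic}, arXiv:2503.10506.

\bibitem[BK]{BK} I.~Ben Yaacov and H.~J. Keisler, \emph{Randomizations of models
as metric structures}, Confluentes Math. \textbf{1} (2009), 197--223.

\bibitem[BU]{BU} I.~Ben Yaacov and A.~Usvyatsov, \emph{Continuous first order
logic and local stability}, Trans. Amer. Math. Soc. \textbf{362} (2010),
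5213--5259.

\bibitem[DG]{DG} C.~d'Elb\'ee and K.~Gannon,
\emph{Measures and stability in a model, revisited}, arXiv:2601.00211.

\bibitem[Gro]{Gro} A.~Grothendieck, \emph{Crit\`eres de compacit\'e dans les
espaces fonctionnels g\'en\'eraux}, Amer. J. Math. \textbf{74} (1952),
168--186.

\bibitem[Hru]{Hru} E.~Hrushovski, \emph{Stable group theory and approximate
subgroups}, J. Amer. Math. Soc. \textbf{25} (2012), 189--243.

\bibitem[Iba]{Iba} T.~Ibarluc\'ia,
\emph{Automorphism groups of randomized structures}, arXiv:1605.00473.

\bibitem[Kec]{Kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem[Kei]{Kei} H.~J. Keisler, \emph{Randomizing a model}, Adv. Math.
\textbf{143} (1999), 124--158.

\bibitem[KP]{KP} K.~Khanaki and M.~Pourmahdian, \emph{Simple models of
randomization and preservation theorems}, arXiv:2408.15014.

\bibitem[KM]{KM} J.-L. Krivine and B.~Maurey, \emph{Espaces de Banach stables},
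Israel J. Math. \textbf{39} (1981), 273--295.

\end{thebibliography}

\end{document}
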